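\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\title[On surfaces of general type]{On surfaces of general type with $p_g=q=1,\; K^2=5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}

\begin{document}

\begin{abstract}
We study minimal surfaces with $p_g=q=1$, $K^2=5$ through the genus $g$ of the Albanese fibre and the index $\iota\le g$ of the paracanonical system. We construct such surfaces with $g=4,5,6,7$. When $\iota<g$ we prove the sharp bound $g\le 7$ and classify the surfaces attaining it. They are triple covers of bielliptic surfaces, and they form an irreducible connected component of the moduli space, of dimension $2$. When $\iota=g$ we prove $g\le 61$.
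\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $S$ be a minimal surface of general type with $p_g=q=1$. Then $2\le K^2\le 9$, and the Albanese map is a fibration $\alpha\colon S\to E$ over an elliptic curve, with fibres of genus $g\geq 2$. Catanese and Ciliberto \cite{CaCi91} showed that
\[
\alpha_*\omega_S=W\oplus U,
\]
where $W$ is stable of degree $1$ and $U$ is a sum of nontrivial line bundles of degree $0$. The rank $\iota$ of $W$ is the index of the paracanonical system. The integers $K^2$, $g$, $\iota$ are invariant under deformation. In \cite[Section 3]{Pol05} Polizzi singles out the determination of all triples $(K^2,g,\iota)$ as the goal of the theory.

For $K^2=2,3$ the surfaces are classified, and $g\le 3$; see \cite{Ca81}, \cite{CaCi91}, \cite{CaCi93}, \cite{CaPi06}. For $K^2=4$, Ling and L\"u \cite{LL24} proved that $g\le 6$, and that $g\le 4$ if $\iota<g$; see also \cite{Li17b}. For $K^2=5$, examples with $g=2$ were found by Catanese \cite{Ca99} and studied by Ling \cite{Li17a}, and examples with $g=3$ were found by Mistretta and Polizzi \cite{MP10}. We know of no earlier example with $K^2=5$ and $g\ge 4$.

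The value $K^2=5$ is where the usual inequalities stop bounding $g$. The slope inequality reads $K^2\ge 4-4/g$, and its refinement by means of quadrics, for $\iota=g$ and non-hyperelliptic fibres, reads $K^2\ge 5-6/g$. In fact no bound can follow from $K^2=5$ and $\chi=1$ alone. The Chen--Hacon surfaces (\cite{CH06}, \cite{PePo13}) have these invariants and $q=2$, and when their Albanese variety is isogenous to the square of an elliptic curve they carry fibrations of arbitrarily large genus over elliptic curves.

The paper has three parts. Part 1 sets up the tools and gives the examples.

\begin{teoA}
There exist minimal surfaces of general type with $p_g=q=1$, $K^2=5$ and
\[
(g,\iota)=(4,3),\quad (5,4),\quad (6,6),\quad (7,6).
\]
Hence every genus $2\le g\le 7$ occurs for $K^2=5$.
\end{teoA}

Three of these are quotients of cyclic triple covers. The construction is modelled on the Chen--Hacon surfaces as described in \cite{PePo13} and \cite{AC22}, with the abelian surface replaced by a bielliptic or a ruled one.

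Part 2 determines the maximal genus when $\alpha_*\omega_S$ is decomposable, together with all the extremal surfaces (see Theorem \ref{seven} for the precise description).

\begin{teoB}
Let $p_g=q=1$, $K^2=5$ and $\iota<g$. Then $g\le 7$, and $\iota=g-1$ if $g\ge 5$.

If $g=7$, the canonical model of $S$ is a divisor of relative degree $3$ in the $\PP^1$-bundle $Y\times_E E(2)$ over a bielliptic surface $Y$ with group $(\ZZ/3)^2$. These surfaces form an irreducible connected component of the moduli space, of dimension $2$.
\end{teoB}

The surfaces $Y$ are the bielliptic surfaces in $E(3)$ studied in \cite{ADHPR93} and \cite[Section 4]{Pol05}; they also appear in the extremal case of \cite{LL24}. The proof starts, as in \cite{LL24}, from the multiplication map into $\alpha_*\omega_S^{2}$. For $g\ge 7$ the resulting inequality is forced to be an equality, which means that on an \'etale cover the images of all Albanese fibres lie on the same quadrics. They therefore sweep out a surface of small degree, invariant under the Heisenberg group, and we classify such surfaces. The use of the Heisenberg group in this subject goes back to \cite{CaCi93}.

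Part 3 treats the indecomposable case by a different method.

\begin{teoC}
Let $p_g=q=1$, $K^2=5$ and $\iota=g$. Then $g\le 61$.
\end{teoC}

Here we show that $\Pic^0(S)$ is a component of an intersection of theta divisors in the compactified Jacobian of a paracanonical curve, and we apply B\'ezout's theorem. This is in the spirit of the degree bounds for maximal cosets in \cite{BZ96}. The introduction of \cite{LL24} mentions a preprint of Jiang and Lin with explicit bounds on $g$ for $K^2=4,5$. We have not seen it and cannot compare its bound with Theorem C.

The list of triples with $K^2=5$ is thus not complete. We do not expect Theorem C to be sharp (see Remark \ref{wahl}), and the main question left open is whether $\iota=g\ge 7$ occurs.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\mathbb{C}$. Except in Section \ref{examples}, $S$ is a minimal surface of general type with $p_g=q=1$, $K^2=5$, and $F$ is a general Albanese fibre. The symbol $\equiv$ denotes numerical equivalence. We write $E(2)$ for the symmetric square of $E$, which is the geometrically ruled surface over $E$ with invariant $-1$. For $X\subset\PP^n$, $h_X(2)$ is the number of conditions that $X$ imposes on quadrics. Since $q(S)=1$, every rational map from $S$ to a curve of positive genus is constant on $F$.

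\part{The Heisenberg cover and the examples}

\section{Vector bundles on elliptic curves}
Tensor products and symmetric powers of semistable bundles are semistable. If a semistable bundle of slope $\mu$ maps generically onto a bundle $Q$, then
\begin{equation}\label{slope}
\deg Q\ge \mu\cdot \operatorname{rank}Q .
\end{equation}

Let a finite abelian group $G$ act on a connected projective variety $X$, and let $L$ be a line bundle whose isomorphism class is invariant. Lifts to $L$ of two elements of $G$ commute up to a scalar. This defines an alternating pairing $e_L$ on $G$, which is multiplicative in $L$ and compatible with equivariant pull-back. It is trivial if and only if $L$ is linearizable; in particular it is trivial for a canonical bundle. If $G=(\ZZ/n)^2$ and $e_L$ is nondegenerate, then each $H^i(X,L)$ is a sum of $n$-dimensional irreducible representations of the Heisenberg group, so
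\begin{equation}\label{divides}
n \text{ divides } h^i(X,L).
\end{equation}
In such an irreducible representation, an element of $G$ of order $m$ has $m$ distinct eigenvalues.

Let $W$ be a stable bundle of rank $n$ and degree $1$ on $E$, and let $\pi\colon\tE\to E$ be multiplication by $n$, with Galois group $G=(\ZZ/n)^2$. Then
\begin{equation}\label{split}
\pi^*W\cong H\otimes M,
\end{equation}
where $M$ is a line bundle of degree $n$ and $H$ is an irreducible projective representation of $G$ of dimension $n$. Its pairing $e=e_M^{-1}$ is nondegenerate. See \cite{At57}, \cite{Mu78}.

We also need the following classical fact (see \cite{Br00} for $b\ge2$).

\begin{lemma}\label{abelian}
Let a finite abelian group $A$ act faithfully on a smooth curve $B$ of genus $b$, with $B/A$ rational. If $b=0$, then $A$ is cyclic or $(\ZZ/2)^2$. If $b=1$, then $|A|\le 9$. If $b\ge 2$, then $|A|\le 4b+4$.
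\end{lemma}

\section{Surfaces with $p_g=q=1$, $K^2=5$}
Put $V=\alpha_*\omega_S=W\oplus U$ and $V_2=\alpha_*\omega_S^2$. The bundle $V_2$ has rank $3g-3$ and degree $6$. Since $H^1(S,2K+t)=0$ for all $t\in\Pic^0(E)$,
\begin{equation}\label{ample}
\text{every nonzero quotient bundle of } V_2 \text{ has positive degree.}
\end{equation}

Apply \eqref{split} with $n=\iota$, and let $\tS=S\times_E\tE$. The inclusion $H\subset H^0(\tS,\omega_{\tS}\otimes M^{-1})$ defines a $G$-equivariant rational map
\[
\varphi\colon \tS\dashrightarrow \PP^{\iota-1}.
\]
Let $\Sigma$ be the closure of its image. We identify $F$ with a general fibre of $\tS\to\tE$; then $\varphi(F)$ spans $\PP^{\iota-1}$. The class of $\omega_{\tS}\otimes M^{-1}$ is the pull-back of
\[
N:=K-\tfrac1\iota F,\qquad\text{and}\qquad N^2=5-\frac{4(g-1)}{\iota}.
\]
Let $I\subset V_2$ be the saturation of the image of $\Sym^2W$, and let $r$ be its rank. Thus $r=h_{\varphi(F)}(2)$.

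\begin{lemma}\label{constant}
We have $\deg I\ge 2r/\iota$. If equality holds, then $h_\Sigma(2)=r$.
\end{lemma}
\begin{proof}
The inequality is \eqref{slope}. If equality holds, the kernel of $\Sym^2W\to V_2$ is zero or has slope $2/\iota$. Its pull-back to $\tE$, twisted by $M^{-2}$, is then a subbundle of degree $0$ of the trivial bundle $\Sym^2H\otimes\mO$. Such a subbundle is constant. So the quadrics containing $\varphi(F)$ do not depend on $F$.
\end{proof}

\begin{lemma}\label{fixed}
If $g\ge5$, the linear system defining $\varphi$ has no fixed curve. In particular $N$ is nef and $4(g-1)\le 5\iota$.
\end{lemma}
\begin{proof}
If $\iota=1$, then $K$ is numerically the sum of $F$ and an effective divisor. This gives $2g-2\le 5$, so we have $\iota\ge2$.

The fixed divisor is the pull-back of a divisor $Z$ on $S$. The class $A=K-Z$ is effective, because $H^0(W)\neq0$, and $A-F/\iota$ is nef. Hence $A^2\ge 2AF/\iota$. By Clifford's theorem $AF\ge 2\iota-2$.

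Assume $Z\ne0$. Canonical divisors are $2$-connected \cite[Lemma 1]{Bo73}, so $AZ\ge 2$. From $5=A^2+AZ+KZ$ we get $A^2+KZ\le 3$.

If $ZF=0$, then $A^2\ge 4(g-1)/g>3$, a contradiction. If $ZF>0$, some component of $Z$ dominates $E$. It is not a $(-2)$-curve, so $KZ\ge1$ and $A^2\le 2$. This forces $\iota=AF=A^2=AZ=2$. Now $(A-F/2)Z\ge0$ gives $ZF\le 4$, hence $2g-2\le 6$, again a contradiction.
\end{proof}

\begin{lemma}\label{involution}
Assume that $g\ge5$ and that $\varphi|_F$ has degree $2$. Then $\varphi$ has a base point. If moreover $\iota=g$, then $g\le6$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the corresponding involution of $S$ over $E$, and write $V=V^+\oplus V^-$. The system cut by $W$ on $F$ is free and composed with $\sigma$, so $W$ lies in $V^+$ or in $V^-$. The rank of $V^+$ is at most $(g+1)/2<4(g-1)/5\le\iota$. Hence $W\subset V^-$, and $V^+$ is a direct summand of $U$.

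Thus $\deg V^+=0$ and $\deg V^-=1$, so the Lefschetz number of $\sigma$ on $\mO_S$ is $-1$. Let $R$ be the fixed curve of $\sigma$ and $k$ the number of its isolated fixed points. The holomorphic Lefschetz formula gives
\[
-1=\frac{k-KR}{4},\qquad \operatorname{tr}\big(\sigma\,|\,H^0(2K)\big)=\frac{k+3KR}{4}=k+3 .
\]
Since $h^0(2K)=6$, the number $k$ is odd. Anti-invariant local $2$-forms vanish at an isolated fixed point, so $\varphi$ has a base point.

Now let $\iota=g$. Then $F$ is hyperelliptic. The anti-invariant part of $V_2$ has rank $g-2$, so it has a section by \eqref{ample}. Therefore $k=1$ and $KR=5$.

Let $T$ be the quotient by $\sigma$ of the blow-up of $S$ at the isolated fixed point, and let $B\subset T$ be the image of $R$. The classes $K_T$ and $A=K_T+B/2$ pull back to $K-R$ and $K$ respectively. So $A$ is nef, $A^2=5/2$ and $K_TA=0$. The surface $T$ is a blow-up of a geometrically ruled surface over $E$, with fibre $f$ and total exceptional curves $E_i$. We can write
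\[
K_T\equiv-2h+\sum E_i,\qquad A\equiv (g-1)h+af-\sum m_iE_i,
\]
with $h^2=0$, $hf=1$ and $2m_i\in\ZZ$. As $E_i$ and $f-E_i$ are effective, $0\le m_i\le g-1$. From $K_TA=0$ we get $2a=\sum m_i$, so
\[
\frac52=A^2=\sum m_i(g-1-m_i).
\]
Every nonzero term is at least $\frac12(g-\frac32)$. Hence $g\le 6$.
\end{proof}

\section{Proof of Theorem A}\label{examples}

\begin{proposition}\label{triple}
Let $T$ be a smooth surface with $\chi(\mO_T)=0$, $q(T)=1$ and $K_T^2=-2$, whose Albanese fibre $\Phi$ has genus $\gamma$. Let $\sigma$ be an involution of $T$ inducing a translation of order $2$ on $\Alb T$. Let $\Theta$ be a smooth connected curve of genus $2$ with $\Theta\Phi>0$, disjoint from $\Theta'=\sigma(\Theta)$. Assume that:
\begin{enumerate}
\item $\Theta-\Theta'$ is a torsion class whose order is a power of $2$;
\item $K_T+\frac43\Theta$ is nef;
\item $H^1(T,K_T+L)=0$ for every line bundle $L\equiv\Theta$.
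\end{enumerate}
Then there is a minimal surface of general type with $p_g=q=1$, $K^2=5$ and
\[
g=3\gamma-2+2\,\Theta\Phi,\qquad \iota=g-\gamma .
\]
\end{proposition}
\begin{proof}
We have $\Theta^2=0$ and $K_T\Theta=2$. Let $f$ be a rational function with divisor $2^m(\Theta-\Theta')$, scaled so that $\sigma^*f=1/f$. Let $\rho\colon S'\to T$ be the normal cover given by $w^3=f$. It is a smooth cyclic triple cover branched along $\Theta+\Theta'$, and
\[
\rho_*\omega_{S'}=\omega_T\oplus(\omega_T\otimes L_1)\oplus(\omega_T\otimes L_2),\qquad L_1\equiv L_2\equiv\Theta .
\]
So $\chi(\mO_{S'})=2$, and $q(S')=1$ by (3). The class $K_{S'}\equiv\rho^*(K_T+\frac43\Theta)$ is nef, with square $3(-2+\frac{16}{3})=10$.

The involution $\sigma$ lifts to $S'$ by $w\mapsto 1/w$, and the lift has no fixed points. The quotient $S$ is minimal, with $K^2=5$ and $\chi=1$. It is fibred over $\Alb T/\sigma$, so $q(S)=1$. The Hurwitz formula gives $g$.

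The pull-back of $\alpha_*\omega_S$ to $\Alb T$ is the direct image of $\omega_{S'}$. This is the sum of the direct image of $\omega_T$, which has rank $\gamma$ and degree $0$, and of a bundle which is ample by (3). Hence $\iota=g-\gamma$.
\end{proof}

\begin{corollary}\label{biell}
Let $Y$ be a bielliptic surface with Albanese fibre $\Phi$, and let $\sigma$ be an involution inducing a translation of order $2$ on $\Alb Y$. Let $\Theta_0\subset Y$ be a smooth ample curve with $\Theta_0^2=2$, such that $\Theta_0-\sigma(\Theta_0)$ is a nonzero torsion class whose order is a power of $2$. Then the triple $(5,\;2\,\Theta_0\Phi+1,\;2\,\Theta_0\Phi)$ occurs.
\end{corollary}
\begin{proof}
The scheme $\Theta_0\cap\sigma(\Theta_0)$ has length $2$, and $\sigma$ acts freely on it. So it consists of two reduced points. Let $T$ be the blow-up of $Y$ at these points and $\Theta$ the strict transform of $\Theta_0$. Then $\Theta$ is nef, and $K_T+\Theta$ is the pull-back of the ample class $K_Y+\Theta_0$. So (1) and (2) hold, and (3) follows from Kodaira vanishing on $Y$.
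\end{proof}

Let $\varepsilon=e^{2\pi i/3}$. Let $G_3=(\ZZ/3)^2$ act on a projective plane through the cyclic permutation of the coordinates and through $\operatorname{diag}(1,\varepsilon,\varepsilon^2)^{\pm1}$. It acts by translations on each smooth member
\[
E_1\colon\ \theta_0^3+\theta_1^3+\theta_2^3=\lambda\,\theta_0\theta_1\theta_2
\]
of the Hesse pencil. The base points of this pencil form the orbit of $(0:1:-1)$. The group also preserves the cubic
\[
C\colon\ x_0^3+\varepsilon x_1^3+\varepsilon^2x_2^3=0 .
\]
The cyclic permutation fixes the point $(1:1:1)$ of $C$, so $C/G_3$ is rational. Below, the sign $\pm1$ on the $\theta$-plane is always chosen so that the displayed equation is invariant.

\subsection{The case $(g,\iota)=(7,6)$}\label{ex7}
Consider the curve
\[
\theta_0x_0+\theta_1x_1+\theta_2x_2=0\quad\text{in } C\times E_1 .
\]
The same equation defines a smooth surface in $C\times\PP^2$. This surface is \'etale over the base points of the Hesse pencil, because the line $x_1=x_2$ is transversal to $C$. By Bertini's theorem our curve is smooth for general $E_1$. It is ample, with self-intersection $18$. So its image $\Theta_0$ in the bielliptic surface $Y=(C\times E_1)/G_3$ satisfies $\Theta_0^2=2$ and $\Theta_0\Phi=3$.

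Let $\sigma$ be induced by a translation of order $2$ of $E_1$. The class $\eta=\Theta_0-\sigma(\Theta_0)$ lies in $\Pic^0(Y)$. It is nonzero, since this translation moves every line bundle of degree $3$ on $E_1$. As $\sigma$ acts trivially on $\Pic^0(Y)$ and $\sigma^*\eta=-\eta$, we get $2\eta=0$. Now apply Corollary \ref{biell}.

\subsection{The case $(g,\iota)=(5,4)$}
Let $B=\mathbb{C}/\ZZ[i]$ and $\tau=(1+i)/2$. Let $E_2$ be an elliptic curve not isomorphic to $B$, and choose $c,c'\in E_2$ with $E_2[2]=\langle 2c,c'\rangle$. Let $G_2=(\ZZ/2)^2$ act on $B\times E_2$ by
\[
(z,t)\mapsto(-z,\;t+2c),\qquad (z,t)\mapsto(z+\tau,\;t+c').
\]
The quotient $Y$ is bielliptic. The map $(z,t)\mapsto(iz,\,t+c)$ commutes with $G_2$, and its square lies in $G_2$. It induces an involution $\sigma$ of $Y$, acting on $\Alb Y$ as a translation of order $2$.

Let $a\colon B\to\PP^1$ be the quotient by $z\mapsto\frac12-z$, and let $b\colon E_2\to\PP^1$ be the quotient by $t\mapsto -t$. The group $G_2$ acts faithfully on both lines, so we can identify them equivariantly. Each of the two branch sets is an orbit of $G_2$. They are different because $B\not\cong E_2$, hence they are disjoint. So the curve $a(z)=b(t)$ is smooth. It is ample, with self-intersection $8$, and its image $\Theta_0\subset Y$ satisfies $\Theta_0^2=2$ and $\Theta_0\Phi=2$.

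The class of this curve is $\mO_B([0]+[\frac12])\boxtimes\mO_{E_2}(2[0])$. Hence $\eta=\Theta_0-\sigma(\Theta_0)$ pulls back to a class of order exactly $2$ on $B\times E_2$. Thus $\eta\neq0$ and, taking norms, $8\eta=0$. Now apply Corollary \ref{biell}.

\subsection{The case $(g,\iota)=(6,6)$}
In $\PP^2\times E_1$ consider the surfaces
\[
\widetilde R\colon\ \sum\theta_jz_j=0,\qquad\qquad \widetilde Q\colon\ \sum\theta_jy_j^2=0 .
\]
The first is a $\PP^1$-bundle over $E_1$. The second is a smooth conic bundle with nine singular fibres, since $\theta_0\theta_1\theta_2$ has nine simple zeros on $E_1$. The map $z_j=y_j^2$ is a $(\ZZ/2)^2$-cover $\widetilde Q\to\widetilde R$, branched along $z_0z_1z_2=0$. Dividing by $G_3$ we obtain a finite map $\nu\colon Q\to R$ of degree $4$ over $E=E_1/G_3$, with $K_Q^2=-1$.

Let $f$ be a fibre of $R$ and $h=-K_R/2$. Let $\ell$ be the rational class on $R$ which pulls back to $\mO_{\widetilde R}(1)$. Then $\ell^2=1/3$, so $\ell\equiv h+f/6$. The branch curve $D$ of $\nu$ has class $3\ell\equiv 3h+f/2$, so the invariant of $R$ is odd. Since $\ell$ is nef, the invariant is $-1$, that is $R\cong E(2)$.

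Hence $R$ contains a smooth elliptic curve $\Gamma\equiv 2h$, which is an \'etale double cover of $E$ (see \cite[Section 2]{Pol05}). We have $D\Gamma=1$, so $\Gamma$ meets $D$ transversally at one smooth point, and $\nu^{-1}(\Gamma)$ is smooth. The inverse image of $\Gamma$ in $\widetilde R$ is connected, as $2$ and $9$ are coprime, and by symmetry it meets each curve $z_j=0$. So its inverse image in $\widetilde Q$ is connected. Therefore $\nu^{-1}(\Gamma)$ is connected, and it has genus $2$ by the Hurwitz formula.

Put $T=Q\times_E\Gamma$, and let $\sigma$ be the involution of $T\to Q$. The inverse image of $\Gamma$ in $R\times_E\Gamma$ consists of two disjoint sections, exchanged by $\sigma$. Their difference lies in $\Pic^0$ and is killed by $2$, as in \S\ref{ex7}. Let $\Theta\subset T$ be the inverse image of one of them. Then $\Theta\cong\nu^{-1}(\Gamma)$, and $\Theta$ is numerically the pull-back of $h$. Moreover $K_T^2=-2$, $\gamma=0$ and $\Theta\Phi=4$.

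It remains to check (2) and (3) of Proposition \ref{triple}. The class $K_T+\frac43\Theta$ is the pull-back of
\[
-2h+\tfrac32\ell+\tfrac43h\equiv\tfrac56h+\tfrac14f,
\]
which is ample. It suffices to check (3) on the \'etale cover $\widetilde Q\times_E\Gamma$ of $T$. There $L$ is the pull-back of a line bundle $L'\equiv h$ on $R'=\widetilde R\times_E\Gamma$. The direct image of $K+L$ on $R'$ is
\[
\mO(K_{R'}+L')\oplus\mO(K_{R'}+L'+\ell)^{\oplus3}.
\]
The first summand has degree $-1$ on the fibres, so it has no cohomology. The others have $H^1=0$ by Kodaira vanishing. Proposition \ref{triple} now gives $g=\iota=6$.

\subsection{The case $(g,\iota)=(4,3)$}
Let $Z$ be the symmetric square of $C$. The symmetric forms $n_j=x_jx_j'$ on $C\times C$ descend to sections of an ample line bundle $L$ on $Z$. We have $L^2=9$ and $K_ZL=-3$, and $A=K_Z+L$ is ample with $A^2=3$, $AL=6$, $\chi(A)=3$. Let $S'$ be the surface
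\[
\theta_0n_0+\theta_1n_1+\theta_2n_2=0\quad\text{in } Z\times E_1 .
\]

At most one coordinate vanishes at a point of $C$, so the $n_j$ have no common zero. Hence the same equation defines a smooth threefold in $Z\times\PP^2$. Its fibre over $(0:1:-1)$ pulls back to the curve $u(x)=1/u(x')$ in $C\times C$, where $u=x_1/x_2$. The branch values of $u$ are the cube roots of $-\varepsilon$, and those of $1/u$ are the cube roots of $-\varepsilon^2$. So this curve is smooth, and the threefold is smooth over the base points of the Hesse pencil. By Bertini's theorem $S'$ is smooth for general $E_1$.

By adjunction $\omega_{S'}=A\boxtimes\mO_{E_1}(1)|_{S'}$ is ample, and
\[
K_{S'}^2=3A^2+6AL=45,\qquad \chi(\mO_{S'})=3\chi(A)=9 .
\]
Since $S'$ is ample, $H^1(\mO_{S'})=H^1(\mO_C)\oplus H^1(\mO_{E_1})$. So the free quotient $S=S'/G_3$ has $K^2=5$ and $p_g=q=1$. Its Albanese fibres are members of $|L|$, of genus $4$. The direct image of $\omega_{S'}$ on $E_1$ is an extension of $H^1(\omega_Z)\otimes\mO_{E_1}$ by $H^0(A)\otimes\mO_{E_1}(1)$. Hence $\iota=3$.

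This completes the proof of Theorem A.

\part{Surfaces with $K^2=5$ and $\iota<g$}

\section{The bound $g\le 7$}
In this section we assume $\iota<g$ and $g\ge5$. By Lemma \ref{fixed} we have $\iota\ge4$ and $0\le N^2\le1$.

\begin{lemma}\label{surface}
$\Sigma$ is a surface, $\varphi$ is a morphism, and $4(g-1)<5\iota$. In particular $\iota=g-1$ if $g=5$ or $6$.
\end{lemma}
\begin{proof}
Suppose that $\Sigma$ is a curve. Let $B$ be its normalization, $b$ its genus and $L=\mO_B(1)$. The group $G$ acts faithfully on $B$, because $\Sigma$ is irreducible and nondegenerate. The quotient $B/G$ is rational, because $S\dashrightarrow B/G$ is not constant on $F$.

The pull-back of $L$ to $F$ is $\omega_F$. If $F\to B$ had degree $1$, then $L\cong\omega_B$ and $e=e_L$ would be trivial. Hence
\[
\deg L\le g-1\le 5\iota/4<2\iota-2 .
\]
Since $h^0(L)\ge\iota$, Clifford's theorem shows that $L$ is nonspecial. So $b\le\iota/4+1$. As $|G|=\iota^2\ge16$, Lemma \ref{abelian} gives $b\ge2$ and $\iota^2\le\iota+8$, which is absurd.

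So $\Sigma$ is a surface. The system defining $\varphi$ has self-intersection $\iota^2N^2\le\iota^2$, and this number must exceed the number of base points. Base points come in orbits of cardinality $\iota^2$. Hence there are none, and $N^2>0$.
\end{proof}

\begin{proposition}\label{quadrics}
Assume $g\ge7$. Then $\iota\ge6$, the map $\varphi|_F$ is birational, and one of the following holds:
\begin{enumerate}
\item[$(a)$] $\iota=6$ and $h_\Sigma(2)=15$;
\item[$(b)$] $\iota=g-1$ and $h_\Sigma(2)=3\iota$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $c$ be the degree of $\varphi|_F$. By Lemmas \ref{involution} and \ref{surface} we have $c\ne2$ and
\[
c(\iota-1)\le 2g-2<5\iota/2 .
\]
So either $\iota\ge6$ and $c=1$, or $\iota=5$, $g=7$ and $c\in\{1,3\}$. When $c=1$, Castelnuovo's bound \cite[Chapter III, \S2]{ACGH85} gives $r\ge3\iota-3$.

\emph{The case $\iota=5$, $c=3$.} Here $\varphi(F)$ is a rational normal quartic. So $\omega_F=A^4$ for a trigonal pencil $A$, and the fibre of $W$ is $\Sym^4H^0(A)$. Thus $r=9$, and $\deg I\ge4$ by Lemma \ref{constant}. By Riemann--Roch $h^0(A^3)=5$, so there is a section $y$ of $A^3$ which is not a pull-back from $\PP^1$. Then $H^0(\omega_F)=\Sym^4H^0(A)\oplus yH^0(A)$. The product of this space with the fibre of $W$ is $\Sym^8H^0(A)\oplus y\Sym^5H^0(A)$, of dimension $15$.

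Let $I'\subset V_2$ be the saturation of the image of $W\otimes V$. The bundle $W\otimes U$ has slope $1/5$ and maps generically onto $I'/I$, which has rank $6$. By \eqref{slope} we get $\deg I'\ge4+2$. As $V_2$ has rank $18$ and degree $6$, this contradicts \eqref{ample}.

\emph{The case $\iota=5$, $c=1$.} We have $r\ge12$ and $\deg I\ge2r/5$. So $I\neq V_2$, and then \eqref{ample} gives $\deg I=5$ and $r=12$. The bundle $V_2/I$ has rank $6$ and degree $1$, and it is stable by \eqref{ample}. Since $1/5>1/6$, the map $W\otimes U\to V_2/I$ is zero. So the image of $W\otimes V$ has rank $12$. But this rank is at least $2g-1=13$, by the base point free pencil trick.

\emph{The case $\iota\ge6$.} Now $\deg I\ge2r/\iota\ge6-6/\iota\ge5$. If $I\ne V_2$, then $\deg I\le5$ by \eqref{ample}, so $\iota=6$ and $r=15$. If $I=V_2$, then $6\ge6(g-1)/\iota$, so $\iota=g-1$ and $r=3\iota$. In both cases $\deg I=2r/\iota$, and Lemma \ref{constant} applies.
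\end{proof}

\begin{proposition}\label{small}
Assume that $\iota\ge6$ and that $d:=\deg\Sigma\le\iota+1$. Then $\iota=d=6$, and
\[
\Sigma=\PP^1\times C\subset\PP^1\times\PP^2\subset\PP^5,
\]
where the Segre threefold is $G$-invariant and $C$ is a smooth cubic. The subgroup $G[2]$ acts trivially on $C$, while $G[3]$ acts faithfully with rational quotient.
\end{proposition}
\begin{proof}
Let $\Sigma'$ be the minimal resolution of the normalization of $\Sigma$, and let $L$ be the pull-back of $\mO(1)$. Let $p$ be the genus of the pull-back of a general hyperplane section. On this curve $L$ has at least $\iota-1$ sections and degree $d<2(\iota-2)$, so it is nonspecial. Hence
\[
p\le d-\iota+2\le3,\qquad K_{\Sigma'}L=2p-2-d<0 .
\]
So $\Sigma'$ is birationally ruled. By Kawamata--Viehweg vanishing $h^0(K_{\Sigma'}+L)=p-q(\Sigma')\le3$. This number is divisible by $\iota$, by \eqref{divides}. Hence $p=q(\Sigma')$.

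Then $\chi(L)=d+2-2p$ lies between $\iota-3$ and $\iota+3$, and it is also divisible by $\iota$. Therefore $d=\iota-2+2p$, and $p\le1$.

Suppose $p=0$. Then $\Sigma$ has minimal degree, so it is the Veronese surface or a rational normal scroll, possibly a cone \cite{EH87}. In the first case $3L=-2K_{\Sigma'}$ is linearizable. In the second case $G$ preserves the ruling by lines, and $4L+2K_{\Sigma'}$ is the pull-back of a multiple of $K_{\PP^1}$, so $4L$ is linearizable. Both are impossible, because $e_L$ takes values of order $\iota\ge6$.

So $p=1$ and $d=\iota$. Let $\beta\colon\Sigma'\to B$ be the Albanese map. The bundle $\beta_*\mO(K_{\Sigma'}+L)$ has degree $0$, and all its twists by $\Pic^0(B)$ have $H^1=0$. So it is zero, which means that the general fibre of $\beta$ maps to a line.

Since $\varphi(F)$ is not a line, $S\dashrightarrow B/G$ is not constant on $F$. So $B/G$ is rational. Let $G_0$ be the kernel of the action of $G$ on $B$. By Lemma \ref{abelian}, $|G/G_0|\le9$.

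An element of $G_0$ preserves every line of the ruling, so each line lies in the span of at most two of its eigenspaces. As $\Sigma$ is irreducible and nondegenerate, the element has at most two eigenvalues. Hence $G_0\subset G[2]$ and $\iota^2/4\le9$. It follows that $\iota=6$ and $G_0=G[2]$.

Write $H=H_2\otimes H_3$ according to $G=G[2]\times G[3]$. The $G[2]$-invariant lines of $\PP^5$ are the lines $\PP^1\times\{x\}$ of the corresponding Segre threefold. So $\Sigma=\PP^1\times C$, where $C$ is a plane curve of degree $d/2=3$ birational to $B$.
\end{proof}

\begin{theorem}\label{bound}
If $\iota<g$, then $g\le7$. If moreover $g=7$, then $\iota=6$ and $h_\Sigma(2)=18$.
\end{theorem}
\begin{proof}
Assume $g\ge7$. Let $\Gamma\subset\PP^{\iota-3}$ be a general linear section of $\Sigma$ of codimension $2$. It consists of $d=\deg\Sigma$ points in linearly general position. Restricting twice to a hyperplane we obtain
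\[
h_\Sigma(2)\ \ge\ \iota+(\iota-1)+h_\Gamma(2)\ \ge\ 2\iota-1+\min\{d,\;2\iota-5\}.
\]
In case $(a)$ of Proposition \ref{quadrics} this gives $d\le4$. In case $(b)$ with $\iota\ge7$ we have $2\iota-5>\iota+1$, so it gives $d\le\iota+1$. Both conclusions contradict Proposition \ref{small}. Only case $(b)$ with $\iota=6$ remains.
\end{proof}

\section{The surfaces with $g=7$}
Let $Y=(C\times E_1)/(\ZZ/3)^2$ be a bielliptic surface with group $(\ZZ/3)^2$ and Albanese curve $E$, and put
\[
P=Y\times_EE(2).
\]
The space $\operatorname{NS}(P)_{\mathbb{Q}}$ has a basis $h_1,h_2,F$. Here $h_1$ is the pull-back of $-K_{E(2)}/2$, the class $3h_2$ is the pull-back of a fibre of the elliptic fibration $Y\to\PP^1$, and $F$ is a fibre of $P\to E$. We have
\[
h_1^2=h_2^2=F^2=0,\qquad h_1h_2F=3,\qquad K_P\equiv-2h_1 .
\]

\begin{theorem}\label{seven}
The canonical models of the surfaces with $(K^2,g,\iota)=(5,7,6)$ are exactly the divisors with at most rational double points in the linear systems $|\gD|$ on the threefolds $P$, where
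\[
\gD\equiv 3h_1+h_2+\tfrac16F .
\]
Each $|\gD|$ is a pencil. These surfaces form an irreducible connected component of the moduli space, of dimension $2$.
\end{theorem}
\begin{proof}
Let $S$ have $g=7$ and $\iota=6$. Then $N^2=1$, so $d=\deg\Sigma$ divides $36$. By Theorem \ref{bound}, $\Sigma$ lies on exactly three independent quadrics.

\smallskip
\emph{Step 1: $\Sigma$ lies on a $G$-invariant Segre threefold.} If $d\le7$, this is Proposition \ref{small}. Otherwise $d\ge9$. Then the points of a general linear section $\Gamma\subset\PP^3$ impose at most $7$ conditions on quadrics. By Castelnuovo's lemma \cite[Chapter III, \S2]{ACGH85} they lie on a twisted cubic, and this cubic is cut out by the three quadrics.

So the base locus of the quadrics through $\Sigma$ has a unique component of dimension $3$. It has degree $3$, it contains $\Sigma$, and it is $G$-invariant. The singular locus of a variety of minimal degree is a linear space, and $H$ is irreducible. Hence this threefold is smooth, so it is $\PP^1\times\PP^2$ \cite{EH87}.

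\smallskip
\emph{Step 2: $d=6$.} The pairings of $\mO(1,0)$ and $\mO(0,1)$ have orders dividing $2$ and $3$ respectively, and their product is $e$. So they are $e^3$ and $e^{-2}$. Let $l_1,l_2$ be the rational classes on $S$ whose pull-backs to $\tS$ are $\varphi^*\mO(1,0)$ and $\varphi^*\mO(0,1)$. They are nef, with $l_1+l_2=N$ and $l_1^2=0$. The bundle $\varphi^*\mO(1,0)\otimes M^3$ is linearizable, so it descends to $S$. Hence $l_1+F/2$ is an integral class.

Put $x=l_1l_2$ and $d_i=l_iF$. Then $2x+l_2^2=1$, so $0\le x\le1/2$. Also $d_1+d_2=12$. The curve $F$ is not hyperelliptic and $\varphi(F)$ spans $\PP^5$, so $d_1\ge3$ and $d_2\ge5$. We compute
\[
(l_1+F/2)^2=d_1,\qquad K(l_1+F/2)=x+d_1/6+6 .
\]
These two integers have the same parity, so $x-5d_1/6\in2\ZZ$. For $3\le d_1\le7$ this leaves only $(d_1,x)=(3,\frac12)$ and $(5,\frac16)$. The Hodge index theorem gives $d_1l_2^2\le2xd_2$, which in the second case reads $10/3\le7/3$. Hence
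\[
d_1=3,\qquad d_2=9,\qquad l_1l_2=\tfrac12,\qquad l_2^2=0 .
\]

Therefore $\Sigma=\PP^1\times C$, where $C$ is a plane curve of degree $3$ or $9$. If the degree is $9$, then $F$ is the normalization of $C$. The pull-back of $\mO_C(1)$ is then residual to a $g^1_3$, so it has $5$ sections. This contradicts \eqref{divides} for the group $G[3]$. So $d=6$, and $\Sigma$ is as in Proposition \ref{small}.

\smallskip
\emph{Step 3: the canonical model.} The surface $Y=(C\times\tE)/G$ is bielliptic with group $(\ZZ/3)^2$. On the ruled surface $(\PP^1\times\tE)/G$ the class $-K/2$ is nef and $-K/2+F/2$ is integral, so this surface is $E(2)$. Thus $(\Sigma\times\tE)/G=P$.

The map $\varphi$ induces a morphism $\nu\colon S\to P$ with $\nu^*h_i=l_i$. It is birational onto its image $X$, by Proposition \ref{quadrics}. Step 2 gives $Xh_1F=3$, $Xh_2F=9$ and $Xh_1h_2=1/2$. Hence $X\equiv3h_1+h_2+F/6$.

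By adjunction $\omega_X\equiv h_1+h_2+F/6$. This class is ample, and $\nu^*\omega_X\equiv K$. Intersecting with $K$ shows that the conductor divisor of the normalization of $X$ is zero, so the hypersurface $X$ is normal. The discrepancy divisor of $\nu$ is exceptional and numerically trivial, hence zero. So $X$ is the canonical model of $S$.

\smallskip
\emph{Step 4: the converse.} Every $P$ has an \'etale cover $\PP^1\times C\times\tE$ of degree $36$, on which $\gD$ has tridegree $(3,3,6)$ and $K_P+\gD$ has tridegree $(1,3,6)$. So both are ample, they have no higher cohomology, and
\[
h^0(\gD)=\frac{4\cdot3\cdot6}{36}=2,\qquad \chi(K_P+\gD)=\frac{2\cdot3\cdot6}{36}=1,\qquad (K_P+\gD)^2\gD=5 .
\]
Hence a member $X$ with at most rational double points has $q=q(P)=1$, $\chi=1$ and $K^2=5$. Its Albanese fibres have bidegree $(3,3)$ in $\PP^1\times C$, so $g=7$. Since $X$ dominates $Y$, the direct image of $\omega_Y$ on $E$ is a summand of $V$ of degree $0$. So $\iota<g$, that is $\iota=6$.

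\smallskip
\emph{Step 5: moduli.} The surfaces $Y$ form an irreducible family of dimension $1$, and $H^2(Y,\ZZ)$ has no torsion (\cite{Su70}, \cite{Se90}). So the line bundles $\gD$ on a given $P$ form a torsor under $\Pic^0(E)$. The translations of $\tE$ act on $P$, and they are transitive on this torsor because $\gD$ has nonzero degree on $\tE$. Therefore all our surfaces are parametrized by an open subset of a $\PP^1$-bundle over an irreducible curve. This subset is not empty, by \S\ref{ex7}.

The embedding $X\subset P$ is determined by $S$. The only invariant vector fields on $\PP^1\times C\times\tE$ come from $\tE$, so $\operatorname{Aut}^0(P)$ is an elliptic curve. Hence the stabilizer of the ample bundle $\gD$ in $\operatorname{Aut}(P)$ is finite. So the map to the moduli space has finite fibres, and its image is irreducible of dimension $2$. The image is open and closed, because $g$ and $\iota$ are deformation invariants \cite{CaCi91}.
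\end{proof}

Theorem B follows from Lemma \ref{surface} and Theorems \ref{bound} and \ref{seven}.

\part{Surfaces with $K^2=5$ and $\iota=g$}

\section{The paracanonical system}
In this part we assume $\iota=g\ge7$. Then $V=W$, so $h^0(K+u)=1$ for every $u\in\Pic^0(E)$, and $H^1(S,\alpha^*u)=0$ for $u\ne0$. Let $s_u$ be a generator of $H^0(K+u)$ and let $C_u$ be its divisor.

We use two facts about a bundle $V$ on $E$ such that $H^1(V\otimes u)=0$ for all $u\in\Pic^0(E)$; see \cite[Theorem 2.5 and Proposition 2.13]{PaPo03}. Let $u$ range over any nonempty open subset of $\Pic^0(E)$. Then the spaces $H^0(V\otimes u)\otimes u^{-1}$ generate $V$. Moreover, for every $t$, the products $H^0(V\otimes u)\otimes H^0(V\otimes t\otimes u^{-1})$ span $H^0(V\otimes V\otimes t)$.

\begin{lemma}\label{span}
For general $t$, the products $s_us_{t-u}$ with $u$ general span the $6$-dimensional space $H^0(2K+t)$.
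\end{lemma}
\begin{proof}
By Lemma \ref{involution}, $F$ is not hyperelliptic. So $\Sym^2V\to V_2$ is generically surjective, by Noether's theorem. By \eqref{slope}, every quotient bundle of $\Sym^2V$ of rank at least $3g-3$ has degree at least $6(g-1)/g>5$. Hence the map is surjective.

Let $\mathcal{K}$ be its kernel. A quotient of $\mathcal{K}$ of negative degree would give, by push-out, a quotient of $\Sym^2V$ of rank greater than $3g-3$ and degree at most $5$. So there is none, and $H^1(\mathcal{K}\otimes t)=0$ for general $t$. Thus $H^0(\Sym^2V\otimes t)\to H^0(2K+t)$ is surjective. We conclude by the second fact above, since $\Sym^2V$ is a summand of $V\otimes V$.
\end{proof}

\begin{lemma}\label{integral}
For very general $t$, the curve $C_t$ is reduced and irreducible.
\end{lemma}
\begin{proof}
By the first fact above and Lemma \ref{fixed}, an irreducible curve lies in only finitely many $C_u$. There are at most countably many rigid curves on $S$. So every component of a very general $C_t$ moves in an algebraic family, and in particular it is nef.

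Suppose that $C_t=A+B$ with $A,B$ effective and nonzero. Then $AB\ge2$ and $5=A^2+2AB+B^2$. So we may assume $A^2=0$ and $KA=2$. Each component of $A$ has self-intersection $0$, hence positive even canonical degree. So $A$ is reduced and irreducible.

Since $A$ moves, it is a fibre of a fibration of genus $2$. This fibration is not $\alpha$, so its base is rational. Then $h^0(A)\ge2$, which contradicts $h^0(K+t)=1$.
\end{proof}

\section{Proof of Theorem C}
Fix a very general $t$. Put $C=C_t$, $\widehat E=\Pic^0(E)$ and $d=CF=2g-2$. The curve $C$ is integral of arithmetic genus $6$, it has planar singularities, and $\omega_C=\mO_C(2K+t)$.

Let $J$ be the compactified Jacobian of torsion free sheaves of rank $1$ on $C$ with $\chi=0$. It is an integral projective variety of dimension $6$ \cite{AIK77}. The locus $\Theta$ of sheaves with a nonzero section is an ample Cartier divisor \cite{So94}. Deforming $C$ to a smooth curve gives $\Theta^6=6!$.

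The curve $\widehat E$ acts on $J$ by $\mathcal{I}\mapsto\mathcal{I}\otimes\alpha^*w$. Define
\[
\Theta_w=\{\mathcal{I}\mid \mathcal{I}\otimes\alpha^*w\in\Theta\},\qquad \mathcal{B}=\bigcap_{w\in\widehat E}\Theta_w,\qquad L_u=\mO_C(K+u).
\]
The points $L_u$ form an orbit of $\widehat E$. This orbit lies in $\Theta$, hence in $\mathcal{B}$.

\smallskip
\emph{Step 1: the $L_u$ are pairwise distinct.} If $w\ne0$ and $\alpha^*w|_C$ is trivial, the restriction sequence gives $H^1(S,\alpha^*w(-C))\neq0$. This contradicts Kawamata--Viehweg vanishing.

\smallskip
\emph{Step 2: the orbit is a connected component of $\mathcal{B}$.} For $u\ne t$ we have $H^1(S,\alpha^*(u-t))=0$, so $H^0(L_u)$ is spanned by $s_u$. Likewise, for $u\neq0$ the space $H^0(\omega_C\otimes L_u^{-1})$ is spanned by $s_{t-u}$. So for general $u$ the tangent space of $\Theta$ at $L_u$ is the hyperplane of $H^1(\mO_C)$ annihilated by $s_us_{t-u}|_C\in H^0(\omega_C)$.

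For any $a$, this hyperplane is also the tangent space of $\Theta_{u-a}$ at $L_a$. The kernel of $H^0(2K+t)\to H^0(\omega_C)$ is $H^0(K)$, of dimension $1$. So by Lemma \ref{span} the forms $s_us_{t-u}|_C$ span a space of dimension $5$. Hence the tangent space of the scheme $\mathcal{B}$ at each $L_a$ has dimension $1$, which proves the claim.

\smallskip
\emph{Step 3: a slice of $J$.} For $\mathcal{I}\in J$, the sheaf $\alpha_*\mathcal{I}$ is a vector bundle of rank $d$ and degree $0$ on $E$. Its determinant defines a morphism $\delta\colon J\to\widehat E$, with $\delta(\mathcal{I}\otimes\alpha^*w)=\delta(\mathcal{I})+dw$. Let $\Pi$ be the fibre of $\delta$ through $L_0$. The action map
\[
m\colon \Pi\times\widehat E\to J
\]
is a base change of multiplication by $d$ on $\widehat E$. So it is \'etale of degree $d^2$.

The restriction of $m^*\mO(\Theta)$ to $\{\mathcal{I}\}\times\widehat E$ is the inverse of the determinant of the Fourier--Mukai transform of $\alpha_*\mathcal{I}$. It has degree $d$, and it depends only on the rank and the determinant of $\alpha_*\mathcal{I}$. So it is independent of $\mathcal{I}\in\Pi$. By the seesaw principle, $m^*\Theta$ is numerically the exterior sum of $\Theta|_\Pi$ and a divisor of degree $d$ on $\widehat E$. Therefore $d^2\cdot6!=6d\cdot\Theta^5\Pi$, that is
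\[
\Theta^5\,\Pi=120\,d .
\]

\smallskip
\emph{Step 4: B\'ezout's theorem.} By Steps 1 and 2, the $d^2$ points $L_a$ with $a\in\widehat E[d]$ are distinct isolated points of $\mathcal{B}\cap\Pi$.

Start from the cycle $[\Pi]$ and repeat the following operation five times: discard the components contained in $\mathcal{B}$, and intersect the remaining ones with a general $\Theta_w$. Each intersection is proper. Discarding components does not increase the $\Theta$-degree, because $\Theta$ is ample. A discarded component has positive dimension, so it contains no isolated point of $\mathcal{B}\cap\Pi$.

We end with an effective $0$-cycle of degree at most $120\,d$ whose support contains our $d^2$ points. Hence $d\le120$, that is $g\le61$. This proves Theorem C. \qed

\begin{remark}\label{wahl}
Assume that $\iota=g$, that all singular Albanese fibres are irreducible and nodal, and that the Wahl map $\wedge^2H^0(\omega_F)\to H^0(\omega_F^3)$ of the general fibre is surjective. Then $g\le10$. Indeed, there are $c_2(S)=7$ nodes, and $\alpha_*\omega_S^3$ has degree $16$. So the sections vanishing at the nodes form a subsheaf of rank $5g-5$ and degree $9$. The bundle $\wedge^2V$ maps generically onto it, and \eqref{slope} gives $9\ge10(g-1)/g$. We have not been able to remove these assumptions.
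\end{remark}

\end{document}
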